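\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bK}{\mathbb K}
\newcommand{\bL}{\mathbb L}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bU}{\mathbb U}
\newcommand{\cF}{\mathcal F}
\newcommand{\W}{\mathsf W}
\newcommand{\res}{\mathord{\upharpoonright}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Williams' question and small large cardinals}
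\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W$ say that all non-trivial $\aleph_1$-closed forcing notions of size continuum are equivalent to $\Add(\aleph_1,1)$. Golshani and Shelah derived $\W$ from $\cf(2^{\aleph_0})=\aleph_1$, and obtained $\W+2^{\aleph_0}=\aleph_2$ from a supercompact cardinal with a $2$-Mahlo cardinal above it. We prove the converse of the first result when $L$ has no Mahlo cardinal. We reduce the hypothesis of the second to one $\Pi^2_1$-indescribable cardinal, so that the ground model can be $L$. We also show that $\W+2^{\aleph_0}=\aleph_2$ makes $\omega_2$ greatly Mahlo in $L$, and that one weakly compact cardinal does not suffice to obtain it by proper forcing over $L$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Add(\aleph_1,1)$ be the forcing whose conditions are the countable partial functions from $\omega_1$ to $2$. We study the following principle.
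\begin{quote}
$\W$: every non-trivial $\aleph_1$-closed forcing notion of size at most $2^{\aleph_0}$ is equivalent to $\Add(\aleph_1,1)$.
\end{quote}
It follows from CH, and Williams asked whether it implies CH (see \cite{W,GS}). Golshani and Shelah \cite{GS} gave two negative answers. First, $\W$ holds whenever $\cf(2^{\aleph_0})=\aleph_1$. Second, $\W+2^{\aleph_0}=\aleph_2$ is consistent relative to a supercompact cardinal with a $2$-Mahlo cardinal above it. We know of no earlier lower bound for the latter statement, and of no reduction of its hypothesis.

Our first result says that, without large cardinals, their first answer accounts for all models of $\W$, whatever the size of the continuum.

\begin{theorem}\label{T1}
Assume that neither $\omega_2$ nor $\omega_3$ is a Mahlo cardinal in $L$. Then $\W$ holds if and only if $\cf(2^{\aleph_0})=\aleph_1$.
\end{theorem}

So the second answer needs large cardinals. We show that a cardinal compatible with $V=L$ is enough. Recall that $\kappa$ is \emph{$\Pi^2_1$-indescribable} if every $\Pi^2_1$ sentence true in a structure $(V_\kappa,\in,A)$ is true in $(V_\alpha,\in,A\cap V_\alpha)$ for some $\alpha<\kappa$. This property passes down to $L$, and a measurable cardinal has stationarily many such cardinals below it.

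\begin{theorem}\label{T2}
Assume that $\kappa$ is $\Pi^2_1$-indescribable and $2^\kappa=\kappa^+$. Then some proper forcing extension satisfies:
\begin{enumerate}
\item[(a)] $2^{\aleph_0}=\kappa=\aleph_2$ and $2^{\aleph_1}=\kappa^+=\aleph_3$;
\item[(b)] every non-trivial forcing notion of size at most $\aleph_2$ adds a new subset of $\omega_1$;
\item[(c)] $\W$.
\end{enumerate}
The same is true with $2^{\aleph_0}=\aleph_1$ in place of $2^{\aleph_0}=\aleph_2$.
\end{theorem}

In view of the theorem of Laver and Shelah \cite{LS} on $\aleph_2$-Souslin trees, one might expect the same kind of forcing to work with a weakly compact cardinal. The last clause of the next theorem shows that it cannot.

\begin{theorem}\label{T3}
Assume that $2^{\aleph_0}\le\aleph_2$ and that every non-trivial $\aleph_1$-closed forcing notion of size at most $\aleph_2$ adds a new subset of $\omega_1$. Then:
\begin{enumerate}
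\item[(a)] $\square_{\omega_1}$ fails;
\item[(b)] $\omega_2$ is greatly Mahlo in $L$;
\item[(c)] if $V$ is a proper forcing extension of $L$, then in $L$ the cardinal $\omega_2^V$ is weakly compact and is a stationary limit of weakly compact cardinals.
\end{enumerate}
\end{theorem}

Thus the consistency strength of $\W+2^{\aleph_0}=\aleph_2$ lies between a greatly Mahlo cardinal and a $\Pi^2_1$-indescribable cardinal. We do not determine it exactly.

\begin{remark}
(1) Theorem \ref{T3} also applies to the other principle considered in \cite{GS}, that CH holds and every forcing adding a fresh subset of $\omega_2$ collapses $\aleph_2$ or $\aleph_3$. Indeed, a non-trivial forcing of size $\aleph_2$ which adds no subset of $\omega_1$ preserves cardinals and adds a fresh subset of $\omega_2$.

(2) By Easton's lemma, the ground model tree ${}^{<\kappa}2$ remains $\kappa$-distributive after a $\kappa$-closed forcing followed by a $\kappa$-c.c.\ one, and hence in every intermediate model. Section 5.2 of the arXiv version of \cite{GS} places its model inside an extension of this form, which we cannot reconcile with the conclusion drawn there. Our construction is different and uses nothing from that section.
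\end{remark}

The lower bounds are related to the super-Souslin trees of Shelah and Stanley \cite{SS1}, which Lambie-Hanson and Rinot \cite{LR} obtained from square and diamond, and to the construction of ascent paths from square \cite{SS2}. Our argument uses neither diamond nor CH. The upper bound uses the chain condition argument of \cite{LS}, applied to names for trees as in \cite{GH2,GS}. In place of collapsing the set of branches of a tree, we add a dense subtree without branches. Zapletal \cite{Z} used this idea for trees of height $\omega_1$.

Section 2 contains the proof of Theorem \ref{T1}. Sections 3 and 4 develop the two parts of the forcing for Theorem \ref{T2}, and Section 5 combines them. Section 6 contains the proof of Theorem \ref{T3}.

``Non-trivial'' means separative and atomless, and ``adds'' means that every generic filter does so. A forcing is $\kappa$-distributive if it adds no sequence of ordinals of length less than $\kappa$. For a set of ordinals $C$, $\acc(C)$ is the set of its limit points which belong to $C$.

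\section{Williams' question in the absence of Mahlo cardinals}

\subsection{Avoiding functions}

\begin{definition}
A \emph{slalom on $\lambda$} is a sequence of length less than $\omega_2$ of countable subsets of $\lambda$. Families of slaloms are always closed under initial segments. Let $\cF$ be such a family and $h:\cF\to\lambda$. A \emph{hit} of $t\in\cF$ is an ordinal $\xi$ with $h(t\res\xi)\in t(\xi)$. We say that $h$ \emph{avoids} $\cF$ if each $t\in\cF$ has only countably many hits.
\end{definition}

\begin{lemma}\label{avoid}
Assume that $\lambda^{\aleph_0}=\lambda$, $\cf(\lambda)>\omega_1$, and every non-trivial $\aleph_1$-closed forcing of size at most $\lambda$ adds a new subset of $\omega_1$. Then every family $\cF$ of at most $\lambda$ slaloms on $\lambda$ has an avoiding function.
\end{lemma}

\begin{proof}
A \emph{word} is an element of ${}^{<\omega_2}2$. Enumerate each nonempty countable $Z\subseteq\lambda$ as $\langle Z_m:m<\omega\rangle$. We shall assign to each $z<\lambda$ a sequence of words $\langle e_m(z):m<\omega\rangle$. Given this assignment, let $\varphi_m(t)$ be the concatenation of the words $e_m(t(\xi)_m)$, in the order of $\xi$, omitting those $\xi$ with $t(\xi)=\emptyset$.

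Partition $\lambda$ into sets $I_\beta\subseteq[\beta,\lambda)$ of size $\lambda$, for $\beta<\lambda$. At stage $\beta$ the assignment is known below $\beta$. Take the word $\langle1\rangle$, all constantly zero words, and all $\varphi_m(t)$ where $t\in\cF$ is a slalom on $\beta$. Let $T_\beta$ be the closure of this set under taking segments and countable concatenations. Then $|T_\beta|\le\lambda$, so we can define the assignment on $I_\beta$ to list all $\omega$-sequences from $T_\beta$.

Put $T=\bigcup_{\beta<\lambda}T_\beta$. As $\cf(\lambda)>\omega_1$, every $\varphi_m(t)$ is in $T$ and every $\omega$-sequence from $T$ is listed. Ordered by extension, $T$ is a non-trivial $\aleph_1$-closed forcing of size at most $\lambda$, and its generic branch has length $\omega_2^V$. If that ordinal kept cofinality greater than $\omega_1$, any $\aleph_1$ dense open sets of $V$ would contain a common node of the branch, and no subset of $\omega_1$ would be added. So there is a name $\dot g$ for a cofinal map from $\omega_1$ to $\omega_2^V$.

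For $w\in T$ let $r(w)<\omega_1$ be the least $i$ such that $w$ does not decide $\dot g(i)$. The function $r$ is monotone, and every $w$ has an extension on which $r$ is larger. Hence for each $t\in\cF$ we may choose $h(t)$ so that
\[
r\big(\varphi_m(t)^\frown e_m(h(t))\big)>r(\varphi_m(t))\quad\text{for all }m<\omega .
\]
If $\xi$ is a hit of $t$, say $h(t\res\xi)=t(\xi)_m$, then $r(\varphi_m(t\res(\xi+1)))>r(\varphi_m(t\res\xi))$. For each $m$ this happens only countably often, since $r(\varphi_m(t))<\omega_1$.
\end{proof}

\subsection{A family which cannot be avoided}

A \emph{tuple of length $\alpha$} is a sequence $x=\langle x_n:n<\omega\rangle$ of slaloms on $\omega_2$, each of length $\alpha$. For infinite $a\subseteq\omega$, write $x\le_a y$ if $x_n\subseteq y_n$ for all but finitely many $n\in a$, and define $x=_a y$ similarly. To \emph{pad} a slalom is to lengthen it by empty sets.

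Let $C$ be club in a limit ordinal $\beta$, and suppose that a \emph{target} tuple $y^\alpha$ of length $\alpha$ is given for each $\alpha\in C\setminus\acc(C)$. The tuple $x$ of length $\beta$ obtained by \emph{following the targets along $C$} is defined as follows. It begins with $y^{\min C}$. If $\alpha<\alpha'$ are consecutive in $C$, then $x_n\res\alpha'$ is $y^{\alpha'}_n$ if this extends $x_n\res\alpha$, and is $x_n\res\alpha$ padded otherwise. At limits we take unions.

\begin{lemma}\label{follow}
Suppose that $\langle p^\alpha:\alpha<\beta\rangle$ is $\le_a$-increasing, with $p^\alpha$ of length $\alpha$. If $y^\alpha=_ap^\alpha$ for all the targets, and $x\res\delta=_ap^\delta$ for all $\delta\in\acc(C)$, then $p^\alpha\le_ax$ for all $\alpha<\beta$.
\end{lemma}

\begin{proof}
By induction, $x\res\alpha=_ap^\alpha$ for $\alpha\in C$. At a successor step we have $x\res\alpha\le_ay^{\alpha'}$, so $x\res\alpha'=_ay^{\alpha'}$.
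\end{proof}

\begin{lemma}\label{square}
Assume $\square_{\omega_1}$. There is a family $\cF_\square$ of $\aleph_2$ slaloms on $\omega_2$ which has no avoiding function in any outer model with the same $\omega_1$ and $\omega_2$.
\end{lemma}

\begin{proof}
Fix a $\square_{\omega_1}$-sequence $\langle C_\beta\rangle$, and put $C_0=\emptyset$ and $C_{\alpha+1}=\{\alpha\}$. Let $\beta(i)$ be the $i$-th element of $C_\beta$. Write each $\beta<\omega_2$ as an increasing union of countable sets $Z^\beta_j$, $j<\omega_1$. Define $g_\beta:\omega_1\to\omega_1$ by
\[
g_\beta(j)=\sup\{g_{\beta(i)}(j)+1: i<\min(j,\otp C_\beta)\}.
\]
Thus $g_{\beta(i)}(j)<g_\beta(j)$ when $i<j$. If $\delta\in\acc(C_\beta)$, then $g_\delta(j)\le g_\beta(j)$ for all $j$, with equality when $j\le\otp C_\delta$.

Take a strictly $\subseteq^*$-increasing sequence $\langle b_i:i<\omega_1\rangle$ of subsets of $\omega$, and re-index the differences $b_{i+1}\setminus b_i$ as $\langle a_\ell:\ell\in\omega_1\times\omega_1\rangle$. Write $\le_\ell$ and $=_\ell$ for $\le_{a_\ell}$ and $=_{a_\ell}$. We need the following property.
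\begin{quote}
$(*)$ If $I$ is countable and $x$ and $x^\ell$ ($\ell\in I$) are tuples of the same length, there is $y$ with $y=_\ell x^\ell$ for $\ell\in I$ and $y=_\ell x$ for $\ell\notin I$.
\end{quote}
To see this, choose $b_i$ almost containing all $a_\ell$, $\ell\in I$. Only countably many of our sets are almost contained in $b_i$, and the others are almost disjoint from it. By finite changes, make the former into disjoint subsets $a'_\ell$ of $b_i$. Let $y$ agree with $x^\ell$ on $a'_\ell$ for $\ell\in I$, and with $x$ elsewhere.

We construct tuples $t^\beta$ and $p^{\beta,\ell}$ of length $\beta<\omega_2$ such that, for each $\ell=(j,\varepsilon)$:
\begin{enumerate}
\item[(i)] $p^{\alpha,\ell}\le_\ell p^{\beta,\ell}$ whenever $\alpha<\beta$;
\item[(ii)] $p^{\beta,\ell}=t^\beta$ whenever $\varepsilon>g_\beta(j)$.
\end{enumerate}
After stage $\alpha$ we use (ii) and $(*)$ to fix tuples $y^{\alpha,i}$, $i<\omega_1$, such that
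\begin{enumerate}
\item[(iii)] $y^{\alpha,i}=_\ell p^{\alpha,\ell}$ whenever $j\le i$ or $\varepsilon>g_\alpha(j)$.
\end{enumerate}

At successor stages we pad all tuples. Let $\beta$ be a limit ordinal. Define $t^\beta$ by following the targets $y^{\beta(i),i}$ along $C_\beta$. By coherence, $t^\beta\res\delta=t^\delta$ for $\delta\in\acc(C_\beta)$.

We claim that $t^\beta$ is a $\le_\ell$-upper bound of $\langle p^{\alpha,\ell}:\alpha<\beta\rangle$ if $\varepsilon>g_\beta(j)$, and also if $\varepsilon=g_\beta(j)$ and $j\ge\otp C_\beta$. In both cases $i<j$ implies $\varepsilon>g_{\beta(i)}(j)$, so (iii) applies to every target. In both cases $\varepsilon>g_\delta(j)$ for $\delta\in\acc(C_\beta)$, so $t^\beta\res\delta=p^{\delta,\ell}$. Now apply Lemma \ref{follow}.

If $C_\beta$ is countable, fix an increasing cofinal sequence $\langle\beta_n:n<\omega\rangle$ in it. We define $p^{\beta,\ell}$ by cases.
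\begin{enumerate}
\item If $\varepsilon>g_\beta(j)$, let $p^{\beta,\ell}=t^\beta$.
\item If $\varepsilon\le g_\beta(j)$ and $j<\otp C_\beta$, follow the targets $p^{\alpha,\ell}$ along $C_\beta\setminus\beta(j)$. Every limit point $\delta<\beta$ of this set falls under the same case, so $p^{\beta,\ell}\res\delta=p^{\delta,\ell}$, and Lemma \ref{follow} gives (i).
\item If $\varepsilon<g_\beta(j)$ and $j\ge\otp C_\beta$, follow the targets $p^{\beta_n,\ell}$ along $\{\beta_n:n<\omega\}$. Again Lemma \ref{follow} gives (i).
\item If $\varepsilon=g_\beta(j)$ and $j\ge\otp C_\beta$, let $p^{\beta,\ell}_n$ be $(t^\beta_n\res\beta_n)^\frown\langle Z^\beta_j\rangle$, padded. Clause (i) holds because $t^\beta$ is an upper bound and the $\beta_n$ tend to $\beta$.
\end{enumerate}
Let $\cF_\square$ consist of the initial segments of all $t^\beta_n$ and $p^{\beta,\ell}_n$.

Suppose that $h$ avoids $\cF_\square$ in an outer model as in the statement, and work there. For $\alpha\in C_\delta$ with $\delta$ a limit, the tuple $t^\delta\res\alpha$ depends only on $C_\delta\cap(\alpha+1)$. This set is the union of a finite set and some $C_{\alpha'}$ with $\alpha'\le\alpha$, so for fixed $\alpha$ there are at most $\aleph_1$ such tuples. Hence, for club many $\delta$, we have $h(t^\delta_n\res\alpha)<\delta$ for all $\alpha\in C_\delta$ and $n<\omega$.

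For each such $\delta$ of countable cofinality, choose $j\ge\otp C_\delta$ with $h(t^\delta_n\res\delta_n)\in Z^\delta_j$ for all $n$, and put $\ell(\delta)=(j,g_\delta(j))$. By case (4), $\delta_n$ is a hit of $p^{\delta,\ell(\delta)}_n$ for every $n$. Choose a set $D$ of $\aleph_1$ such ordinals on which $\ell(\delta)$ has a constant value $\ell$, and choose $\gamma<\omega_2$ above $D$. By (i), the set of all hits of the slaloms $p^{\gamma,\ell}_n$, $n<\omega$, is cofinal in each $\delta\in D$. It is therefore uncountable, a contradiction.
\end{proof}

\subsection{Completing the proof of Theorem \ref{T1}}

We use two known facts. By Jensen \cite{J}, $\square_\mu$ holds if $\mu^+$ is not Mahlo in $L$. The second is the strong covering lemma of Carlson and Shelah (see \cite[Section 1]{M2}). It says that if $0^\sharp$ does not exist, then there is a class $\mathbf C$ of constructible sets, closed under unions of increasing chains of regular uncountable length, such that every uncountable set $x\subseteq L$ is contained in a member of $\mathbf C$ of size $|x|$.

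One direction of Theorem \ref{T1} is \cite[Theorem 1.1]{GS}. For the other, suppose that $\W$ holds and that $\lambda=2^{\aleph_0}$ has cofinality greater than $\omega_1$. Then Lemma \ref{avoid} applies to $\lambda$. Our hypothesis gives $\square_{\omega_1}$ and $\square_{\omega_2}$, and it excludes $0^\sharp$. If $\lambda=\aleph_2$ we contradict Lemma \ref{square} at once, so assume $\lambda\ge\aleph_3$.

Now let $\langle C_\delta\rangle$ denote a $\square_{\omega_2}$-sequence. Fix surjections $e_\beta:\omega_2\to\beta+1$ for $\beta<\omega_3$, and a pairing bijection $\langle\cdot,\cdot\rangle$ on $\omega_2$. For limit $\delta<\omega_3$ put
\[
\sigma_\delta(\langle i,k\rangle)=e_{\delta(i)}(k)\qquad(i,k<\otp C_\delta).
\]
If $\cf(\delta)=\omega_2$, then $\sigma_\delta$ maps $\omega_2$ onto $\delta$. It is the increasing union of the functions $\sigma_\alpha$, $\alpha\in\acc(C_\delta)$, each of size at most $\aleph_1$.

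If all entries of $t$ are contained in the domain of $f$, let $f[t]$ be the sequence of their images. Let $\cF$ consist of all slaloms on $\lambda$ of the form $(y\circ\sigma_\alpha)[t]$, where $y\in L_\lambda$ is a function, $\alpha<\omega_3$ and $t\in\cF_\square$. Then $|\cF|\le\lambda$, so some $h$ avoids $\cF$.

A constructible set $x\subseteq L_\lambda$ of size $\aleph_2$ has at most $\aleph_2$ constructible subsets of size at most $\aleph_1$. Indeed, choose $B\subseteq\omega_2$ so that $L[B]$ computes $\omega_1$, $\omega_2$ and $|x|$ correctly, and use $\aleph_2^{\aleph_1}=\aleph_2$ in $L[B]$. All these subsets belong to $L_\lambda$, since $\cf(\lambda)>\omega_1$.

We can therefore build an increasing $\omega_2$-chain of members of $\mathbf C$ of size $\aleph_2$ whose union, intersected with $L_\lambda$, is a set $N\in L$ with these properties:
\begin{itemize}
\item $N\prec L_\lambda$, $\delta=N\cap\omega_3$ is an ordinal of cofinality $\omega_2$, and $\omega_3\in N$ if $\omega_3<\lambda$;
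\item every constructible subset of $N$ of size at most $\aleph_1$ belongs to $N$;
\item $h((y\circ\sigma_\alpha)[t])\in N$ whenever $y,\alpha\in N$, $t\in\cF_\square$ and this value is defined.
\end{itemize}
There is $g\in L$ mapping $\delta$ onto $N\cap\lambda$. This is clear if $\lambda=\omega_3$. Otherwise the inverse collapse of $N$ is a constructible elementary map $L_\tau\to L_\lambda$ with critical point $\delta$. As $\delta$ is not measurable in $L$, we have $\tau<(\delta^+)^L$, which gives $g$.

Put $\pi=g\circ\sigma_\delta$, and let $t\in\cF_\square$. Choose $\alpha\in\acc(C_\delta)$ so that $\sigma_\alpha[t]$ is defined, and cover $\ran(\sigma_\alpha)$ by a constructible $x\subseteq\delta$ of size $\aleph_1$. Then $y=g\res x\in N$ and $\pi[t]=(y\circ\sigma_\alpha)[t]$. So $h(\pi[t])\in N\cap\lambda=\ran(\pi)$. Let $h'(t)$ be a $\pi$-preimage of this ordinal. Every $h'$-hit of $t$ is an $h$-hit of $\pi[t]$. Thus $h'$ avoids $\cF_\square$, contradicting Lemma \ref{square}. \qed

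\section{Adding dominating functions without adding unbounded branches}

Let $\kappa$ be as in Theorem \ref{T2}. We use indescribability only through Hauser's characterization \cite{Ha} (see also \cite{DH}): every transitive model $M$ of $\mathrm{ZFC}^-$ of size $\kappa$ with $\kappa\in M$ and ${}^{<\kappa}M\subseteq M$ has an elementary embedding, with critical point $\kappa$, into a transitive model closed under $\kappa$-sequences.

Let $G^{\rm col}$ be $\Col(\omega_1,{<}\kappa)$-generic, and work in $W_0=V[G^{\rm col}]$. There CH holds, $\kappa=\aleph_2=\kappa^{<\kappa}$ and $2^\kappa=\kappa^+$.

\subsection{The forcing and its basic properties}

For $I\subseteq\kappa^+$ let $\bA_I$ consist of the countable partial functions from $I\times\omega_1$ to $2$. By CH it is $\kappa$-Knaster. A \emph{Hechler condition} is a pair $(s,f)$ with \emph{stem} $s\in{}^{<\kappa}\kappa$ and \emph{side function} $f\in{}^\kappa\kappa$. We put $(s',f')\le(s,f)$ if $s'\supseteq s$, $f'\ge f$, and $s'(\alpha)\ge f(\alpha)$ for $\alpha\in\dom(s')\setminus\dom(s)$.

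\begin{definition}
We define $\bR_\xi$ by recursion on $\xi\le\kappa^+$. A condition is a pair $(a,u)$ such that:
\begin{enumerate}
\item $a\in\bA_\xi$ and $u=\langle(\dot s_\eta,\dot f_\eta):\eta<\xi\rangle$;
\item $\dot s_\eta$ is a nice $\bA_{\eta+1}$-name for a stem, and $\dot f_\eta$ is a nice $\bR_\eta\times\bA_{\{\eta\}}$-name for a side function;
\item $u(\eta)$ is the trivial condition $(\emptyset,0)$ for all but fewer than $\kappa$ many $\eta$.
\end{enumerate}
We put $(a',u')\le(a,u)$ if $a'\supseteq a$ and $(a'\res(\eta+1),u'\res\eta)\Vdash u'(\eta)\le u(\eta)$ for all $\eta<\xi$. Let $\bU_\xi$ be the set of second coordinates, with $u'\le u$ if $(\emptyset,u')\le(\emptyset,u)$.
\end{definition}

Let $G$ be $\bR_{\kappa^+}$-generic, let $G_\xi$ be its restriction to $\bR_\xi$, and put $W_\xi=W_0[G_\xi]$. Let $d_\xi$ be the union of the stems at coordinate $\xi$.

\begin{lemma}\label{basic}
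\begin{enumerate}
\item[(a)] $\bU_\xi$ is $\kappa$-directed closed, and $\bR_\xi$ is $\aleph_1$-closed.
\item[(b)] The identity map is a projection from $\bA_\xi\times\bU_\xi$ onto $\bR_\xi$, with $\aleph_1$-closed quotient.
\item[(c)] Every sequence of ordinals of length less than $\kappa$ in $W_\xi$ lies in the $\bA_\xi$-extension of $W_0$. So $W_\xi$ satisfies CH and $\kappa=\aleph_2$, and also $\kappa^{<\kappa}=\kappa$ if $\xi<\kappa^+$.
\item[(d)] $\bR_\xi$ and $\bA_\xi\times\bU_\xi$ are $\kappa^+$-c.c.\ and have size at most $\kappa^+$.
\item[(e)] $d_\xi:\kappa\to\kappa$ eventually dominates every member of ${}^\kappa\kappa\cap W_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $\xi$.

(a) At each coordinate take names for the union of the stems and the supremum of the side functions, using the trivial condition if the stems are not pairwise comparable. Induction on coordinates shows that this gives a lower bound. For a decreasing $\omega$-sequence in $\bR_\xi$, taking also the union of the first components gives a greatest lower bound.

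(b) Suppose $(a,v)\le(\emptyset,u)$. Let $w(\eta)$ name $v(\eta)$ if $a\res(\eta+1)$ is in the generic filter, and $u(\eta)$ otherwise. Then $(a,w)\le(a,v)$ and $w\le u$. We call this \emph{mixing}. It shows that the identity is a projection. The quotient is $G_\xi$ with the product order. A decreasing $\omega$-sequence in it belongs to $W_0$. The lower bound from (a) is a lower bound in the product and a greatest lower bound in $\bR_\xi$, so it lies in $G_\xi$.

(c) This follows from (a), (b) and Easton's lemma.

(d) At each coordinate there are only $\kappa$ nice names for stems. Two conditions are compatible if their first components are compatible and they have the same stems on the intersection of their supports. Now apply the $\Delta$-system lemma. The bound on the size follows by counting nice names.

(e) Given $\alpha<\kappa$, extend a condition to decide a bound for $\dot f_\xi\res\alpha$, and use this bound to lengthen the stem to at least $\alpha$. So $d_\xi$ is total. Domination follows by increasing $\dot f_\xi$.
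\end{proof}

The next proof adapts Mitchell's argument \cite{M1} for the approximation property of Hamkins.

\begin{lemma}\label{approx}
Let $\xi<\kappa^+$, let $\bB$ be a $\kappa$-c.c.\ forcing in $W_\xi$, and let $H$ be $\bB$-generic over $W_{\kappa^+}$. Suppose that $b:\kappa\to\kappa$ belongs to $W_{\kappa^+}[H]$ and that all its proper initial segments belong to $W_\xi[H]$. Then $b(\alpha)<d_\xi(\alpha)$ for all sufficiently large $\alpha$.
\end{lemma}

\begin{proof}
Work in $W_\xi$. The rest of $\bR_{\kappa^+}$ is the forcing $\bR^\xi$ of conditions which are trivial below $\xi$, where $x\le y$ if $r^\frown x\le r^\frown y$ for some $r\in G_\xi$.

The order induced on the second coordinates of $\bR^\xi$ is $\kappa$-closed. Indeed, by Lemma \ref{basic}(c), a decreasing sequence of length less than $\kappa$ has an $\bA_\xi$-name. Hence its supports are covered by a set in $W_0$ of size less than $\kappa$, and at each $\eta\ge\xi$ the union of its stems has an $\bA_{\eta+1}$-name. So the construction in Lemma \ref{basic}(a) gives a lower bound.

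Write conditions of $\bR^\xi\times\bB$ as $(p,u,e)$, where $p\in\bA_{\{\xi\}}$ and $e\in\bB'=\bA_{(\xi,\kappa^+)}\times\bB$. The forcing $\bB'$ is $\kappa$-c.c., so each function in ${}^\kappa\kappa$ which it adds is strictly bounded by one in $W_\xi$. It thus suffices to show that $b$ lies in the $\bB'$-extension. Suppose that $(p_*,u_*,e_*)$ forces that $\dot b$ does not, although all its proper initial segments do.

Let $(p,u,e)\le(p_*,u_*,e_*)$. In the quotient over a $\bB'$-generic filter containing $e$, this condition cannot decide all of $\dot b$. Hence there are $\alpha<\kappa$ and extensions $(p^k,u^k,e')$, $k<2$, with the same last coordinate, which force different values for $\dot b(\alpha)$. We may take $p^0$ and $p^1$ incompatible. Every coordinate $\eta\ge\xi$ may depend on $\bA_{\{\xi\}}$, so mixing gives $w\le u$ with $(p^k,w,e')\le(p^k,u^k,e')$ for both $k$.

For a fixed $p\le p_*$, repeat this step, decreasing $u$, until the conditions $e'$ form a maximal antichain $E_p$ below $e_*$. This takes fewer than $\kappa$ steps. Do so in turn for each of the $\aleph_1$ conditions $p\le p_*$. We obtain $u\le u_*$ and $\alpha_*<\kappa$ with the following property: for $p\le p_*$ and $e'\in E_p$, there are $p^0,p^1\le p$ and $\alpha<\alpha_*$ such that the conditions $(p^k,u,e')$ force different values for $\dot b(\alpha)$.

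Choose $(p,u',e)\le(p_*,u,e_*)$ forcing $\dot b\res\alpha_*=\tau$, for some $\bB'$-name $\tau$. Strengthen $e$ so that it extends some $e'\in E_p$ and decides $\tau(\alpha)$ for the corresponding $\alpha$. The two conditions $(p^k,u',e)$ then force the same value for $\dot b(\alpha)$. But $(p^k,u',e)\le(p^k,u,e')$, a contradiction.
\end{proof}

\subsection{Generic embeddings}

\begin{definition}
$\mathsf{GE}$ is the following statement. For every sufficiently large regular $\theta$ and $x\in H(\theta)$, there are $X\prec H(\theta)$ with $\kappa\cup\{\kappa,x\}\subseteq X$, and an $\aleph_1$-closed forcing $\bK$ adding an elementary embedding $j:X\to N$, such that $j$ has critical point $\kappa$, $N$ is transitive and closed under $\omega$-sequences, and the restriction of $j$ to the ordinals is a fixed ground model function.
\end{definition}

\begin{lemma}\label{GE}
$W_\xi\models\mathsf{GE}$ for every $\xi<\kappa^+$.
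\end{lemma}

\begin{proof}
In $V$, take $X_0\prec H(\theta)$ of size $\kappa$, closed under sequences of length less than $\kappa$, and containing $\kappa$, $\xi$ and a name for $x$. Composing the collapse of $X_0$ with Hauser's embedding gives $j:X_0\to N_0$, where ${}^\kappa N_0\subseteq N_0$. The model $N_0[G^{\rm col}]$ contains $H(\kappa^+)^{W_0}$, so it computes $\bU_\xi$ correctly. Let $\bL=\Col(\omega_1,[\kappa,j(\kappa)))$. In $N_0[G^{\rm col}]$ the forcing $\bU_\xi$ is $\aleph_1$-closed and has size less than $j(\kappa)$. By the absorption property of the L\'evy collapse, $\bU_\xi\times\bL$ is equivalent there to $\bL$.

Over $W_\xi$, first force with the quotient in Lemma \ref{basic}(b), obtaining a generic filter $G^\bA\times G^\bU$. Then force with $\bL$. From $G^{\rm col}$, $G^\bU$ and the $\bL$-generic filter we obtain a $\Col(\omega_1,{<}j(\kappa))$-generic extension $N_1$ of $N_0$ which contains $G^\bU$, and a lift $j:X_1=X_0[G^{\rm col}]\to N_1$.

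The restriction of the original $j$ to $X_0\cap H(\kappa^+)$ belongs to $N_0$. Hence $j[G^\bU\cap X_1]\in N_1$. By Lemma \ref{basic}(d) and $\kappa\subseteq X_1$, the filter $G^\bA\times G^\bU$ is generic over $X_1$. So $j[G^\bU\cap X_1]$ is directed, and by Lemma \ref{basic}(a) it has a lower bound in $j(\bU_\xi)$.

Force with $j(\bU_\xi)$ below this bound, and with the coordinates of $j(\bA_\xi)$ outside $j[\xi]$. On the coordinates in $j[\xi]$ use a copy of $G^\bA$. The forcings used after the first step were defined without $G^\bA$, so by the product lemma the result is $j(\bA_\xi\times\bU_\xi)$-generic over $N_1$. Its projection $G^*$ to $j(\bR_\xi)$ contains $j[G_\xi\cap X_1]$. Thus $j$ lifts to an embedding of $X=X_1[G_\xi]$ into $N=N_1[G^*]$.

Each step is $\aleph_1$-closed, because ${}^\omega N_0\subseteq N_0$ and the preceding steps add no $\omega$-sequences. For the same reason $N$ is closed under $\omega$-sequences. Finally, $X$ and $X_0$ have the same ordinals.
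\end{proof}

\section{Specializing names for trees without long chains}

Let $\bC$ be the forcing of finite partial functions from $\kappa$ to $2$, which adds $\kappa$ Cohen reals. Everything in this section and the next also applies with $\bC$ trivial.

\begin{definition}\label{spec}
A \emph{specializing iteration} consists of forcings $\bS_\eta$ ($\eta\le\nu$) and $\bS_\eta\times\bC$-names $<_\eta$ ($\eta<\nu$) such that:
\begin{enumerate}
\item $<_\eta$ is forced to be a tree order on $\kappa$ which is contained in the usual order and has no chain unbounded in $\kappa$;
\item $\bS_\eta$ consists of the countable partial functions $p:\eta\times\kappa\to\omega_1$ such that, for $\zeta<\eta$, we have $p\res\zeta\in\bS_\zeta$, and $(p\res\zeta,\emptyset)\Vdash s\not<_\zeta t$ whenever $p(\zeta,s)=p(\zeta,t)$. It is ordered by reverse inclusion.
\end{enumerate}
\end{definition}

The union of a decreasing $\omega$-sequence of conditions is a condition. Any point can be added to the domain of a condition, by giving it an unused value. So $\bS_{\eta+1}\times\bC$ forces that $(\kappa,<_\eta)$ is a union of $\aleph_1$ antichains.

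\begin{lemma}\label{cc}
Assume CH, $\kappa=\aleph_2=\kappa^{<\kappa}$ and $\mathsf{GE}$. Then every specializing iteration of length less than $\kappa^+$ is $\kappa$-c.c.
\end{lemma}

\begin{proof}
Take $X$, $\bK$ and $j$ as in $\mathsf{GE}$, with the iteration in $X$. Each $\bS_\nu$ has size at most $\kappa$, so $X$ contains all its elements and all its subsets of size less than $\kappa$. On these objects $j$ acts pointwise.

Let $\bJ_\nu$ consist of the pairs $(k,q)$ with $k\in\bK$ and $k\Vdash\check q\in j(\bS_\nu)$, ordered coordinatewise. It is $\aleph_1$-closed, with unions serving as lower bounds in the second coordinate, and it is dense in $\bK*j(\bS_\nu)$. Put $\iota(p)=(1,j(p))$. The \emph{trace} of $(k,q)$ is the partial function on $\nu\times\kappa$ given by $(\eta,s)\mapsto q(j(\eta),s)$. For $\eta<\nu$ write $(k,q)\res\eta=(k,q\res j(\eta))$, and write $<^*_\eta$ for the $\bJ_\eta\times j(\bC)$-name $j(<_\eta)$.

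We prove the following by induction on $\nu$.
\begin{quote}
$(\dagger)_\nu$ Let $r^0=(k^0,q^0)$ and $r^1=(k^1,q^1)$ in $\bJ_\nu$ have the same trace. Let $Z\in X$ be a downward closed subset of $\bS_\nu$ with $k^0\Vdash q^0\in j(Z)$. Then $\iota(p)$ is compatible with $r^1$ for some $p\in Z$.
\end{quote}

\begin{claim}\label{common}
Assume $(\dagger)_\nu$. Then $\bS_\nu$ is $\kappa$-c.c., and $\iota$ is a complete embedding. Moreover, any two conditions with the same trace belong to $\bJ_\nu/F$ for a single $\bS_\nu$-generic filter $F$.
\end{claim}

\begin{proof}
If the chain condition fails, there is an antichain $\vec p=\langle p_\gamma:\gamma<\kappa\rangle$ in $X$. Choose $r^0=r^1=(k,q)$ with $k\Vdash q=j(\vec p)_\kappa$, and let $Z$ be the downward closure of the antichain. By $(\dagger)_\nu$, some extension of $k$ forces two different terms of $j(\vec p)$ to be compatible, which is absurd. Hence $j(A)=j[A]$ for every maximal antichain $A$, and $\iota$ is complete.

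If the last assertion fails for $r^0$ and $r^1$, there is a maximal antichain $A_0\cup A_1$ such that $\iota(p)\perp r^i$ for $p\in A_i$. Let $Z$ be the set of conditions incompatible with every member of $A_0$. Then $Z\in X$ and $k^0\Vdash q^0\in j(Z)$. For some $p\in Z$, the conditions $\iota(p)$ and $r^1$ have a common extension. It is incompatible with all of $\iota[A_0\cup A_1]$, a contradiction.
\end{proof}

Now assume $(\dagger)_\eta$ for all $\eta<\nu$.

\begin{claim}\label{separate}
Let $r^0,r^1\in\bJ_\nu$ have the same trace, let $\eta<\nu$, and let $t^0,t^1\in[\kappa,j(\kappa))$. Let $c^0,c^1\in j(\bC)$ satisfy $c^0\res\kappa=c^1\res\kappa$. Then there are $\bar r^i\le r^i$ with the same trace, $\bar c^i\le c^i$ with $\bar c^0\res\kappa=\bar c^1\res\kappa$, and $s<\kappa$, such that one of the following holds:
\begin{enumerate}
\item[(A)] $(\bar r^1\res\eta,\bar c^1)$ forces that $t^1$ has no $<^*_\eta$-predecessor in $[s,\kappa)$;
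\item[(B)] for $i<2$, $(\bar r^i\res\eta,\bar c^i)$ decides whether $s<^*_\eta t^i$, and the two answers differ.
\end{enumerate}
\end{claim}

\begin{proof}
By Claim \ref{common}, take an $\bS_\eta\times\bC$-generic filter $F\times H$ such that both $w^i=(r^i\res\eta,c^i)$ lie in the quotient $(\bJ_\eta/F)\times(j(\bC)/H)$. The set $\dot b=\{s<\kappa:s<^*_\eta t^1\}$ is forced to be a $<_\eta$-chain. If some extension of $w^1$ in the quotient forces a bound for it below $\kappa$, we obtain (A). Otherwise $w^1$ forces it to be unbounded. The extension by $F\times H$ has no unbounded chain, so $w^1$ leaves ``$s\in\dot b$'' undecided for some $s$. Extend $w^0$ to decide whether $s<^*_\eta t^0$, and extend $w^1$ to give the opposite answer for $t^1$. This yields (B). In either case we may choose the extensions in the quotient so that they force these statements over the ground model.

The restrictions to $\kappa$ of the two Cohen conditions belong to $H$. Add each to the other condition. It remains to equalize the traces. The trace of a member of $\bJ_\eta/F$ is contained in some $p\in F$, and every member of $\bJ_\eta/F$ has an extension in $\bJ_\eta/F$ below $\iota(p)$. So, in the extension by $F$, we can extend the two sides alternately, each time including the trace of the other side. The resulting $\omega$-sequences belong to the ground model. Their lower bounds in $\bJ_\eta$, formed by unions, have the same trace. Finally, restore the parts of $q^0$ and $q^1$ from $j(\eta)$ onwards.
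\end{proof}

Let $r^0$, $r^1$ and $Z$ be as in $(\dagger)_\nu$. Take a countable elementary submodel $\mathcal N$ of a large $H(\chi)$ containing all these objects, and put $Y=\mathcal N\cap j(\kappa)$ and $\Sigma=\mathcal N\cap\nu$. Apply Claim \ref{separate} successively, inside $\mathcal N$, to all tuples $(\eta,t^0,t^1,c^0,c^1)\in\mathcal N$, and take lower bounds by unions. Call these $r^i=(k^i,q^i)$ again. They have the same trace, and $q^i\subseteq\mathcal N$. For each tuple in $\mathcal N$, they satisfy (A) or (B) with some $\bar c^0,\bar c^1,s\in\mathcal N$.

Force with $\bK$ below $k^0$, and reflect $q^0\in j(Z)$ together with the increasing enumeration of $Y$. By elementarity we obtain, in the ground model, a condition $p\in Z$ and an increasing map $e:Y\to\kappa$ fixing $Y\cap\kappa$, such that for $\eta\in\Sigma$:
\begin{enumerate}
\item[(i)] the $\eta$-th coordinate of $p$ is exactly the copy under $e$ of the $j(\eta)$-th coordinate of $q^0$;
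\item[(ii)] if $s,t\in Y$, $\dom(c)\subseteq Y$, and $(r^0\res\eta,c)$ decides whether $s<^*_\eta t$, then $(p\res\eta,c\circ e^{-1})$ decides whether $e(s)<_\eta e(t)$, in the same way.
\end{enumerate}
Elementarity applies because, once $Y$ is indexed by its order type, these requirements form a countable list with parameters from $\nu\cup\kappa$. This list belongs to $X$ and is moved pointwise by $j$. Note that $e[Y\setminus\kappa]$ lies above $Y\cap\kappa$, so $Y\cap e[Y]=Y\cap\kappa$.

Now force with $\bK$ below $k^1$ instead, and put $q=j(p)\cup q^1$. The only coordinates used by both parts are of the form $j(\eta)$ with $\eta\in\Sigma$. By (i) and the equality of the traces, $q$ is a function. We check by induction on its initial segments that $q\in j(\bS_\nu)$. It suffices to show, for $\eta\in\Sigma$ and $t^0,t^1\in Y\setminus\kappa$, that $(q\res j(\eta),\emptyset)$ forces $e(t^0)\not<^*_\eta t^1$.

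Suppose that an extension $(q',c)$ forces $e(t^0)<^*_\eta t^1$. Put $c^0=c\circ e$ and $c^1=c\res Y$, and take $\bar c^0,\bar c^1,s\in\mathcal N$ for the tuple $(\eta,t^0,t^1,c^0,c^1)$. Then $c'=c\cup(\bar c^0\circ e^{-1})\cup\bar c^1$ is a Cohen condition, and $s<e(t^0)<\kappa$. In case (A), the condition $(q',c')$ forces a contradiction at once. In case (B), by (ii), it forces that $s$ is a predecessor of exactly one of $e(t^0)$ and $t^1$. This is impossible, since $e(t^0)<^*_\eta t^1$ and the tree order is contained in the usual order.

So $\iota(p)$ is compatible with $r^1$. This proves $(\dagger)_\nu$, and the lemma follows from Claim \ref{common}.
\end{proof}

\section{A regular continuum from an indescribable cardinal}

In this section we prove Theorem \ref{T2}. Work in $W_{\kappa^+}$, where CH holds and $2^{\aleph_1}=2^\kappa=\kappa^+$.

Every specializing iteration of length at most $\kappa^+$ is $\kappa$-c.c.\ in this model. Indeed, an antichain of size $\kappa$ would lie in some $\bS_\nu$ with $\nu<\kappa^+$. By Lemma \ref{basic}(d), the antichain and the iteration up to $\nu$, given by nice names, would belong to some $W_\xi$ with $\xi<\kappa^+$. The requirements of Definition \ref{spec} pass down to $W_\xi$. This contradicts Lemmas \ref{GE} and \ref{cc}.

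We define such an iteration of length $\kappa^+$. A tree of size at most $\kappa$ without a chain of size $\kappa$ can be listed in order type at most $\kappa$ so that each node follows its predecessors. Hence a name for such a tree can be used at any stage. At stage $\nu$, bookkeeping presents an $\bS_\nu\times\bC$-name of one of two kinds.
\begin{enumerate}
\item A name for a tree $T$ of size at most $\kappa$. We use $T$ if it has no chain of size $\kappa$, and the empty order otherwise.
\item A name for a set $\cF\subseteq{}^{<\kappa}\kappa$ of size at most $\kappa$. Choose $\xi<\kappa^+$ so that $\bS_\nu$ and this name belong to $W_\xi$. We use the tree
\[
D=\{t\res(\alpha+1):t\in\cF,\ \alpha\in\dom(t),\ t(\alpha)=d_\xi(\alpha)\},
\]
ordered by extension. By Lemma \ref{approx} with $\bB=\bS_\nu\times\bC$, it has no chain of size $\kappa$.
\end{enumerate}
By the chain condition and $2^\kappa=\kappa^+$, we can arrange to treat every such object of the final model, trees being taken up to isomorphism.

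The final model is the extension of $W_{\kappa^+}$ by $\bS_{\kappa^+}\times\bC$. It is obtained from $V$ by an $\aleph_1$-closed forcing followed by a c.c.c.\ one, so it is a proper forcing extension. It satisfies (a). If $\bC$ is trivial, it satisfies CH instead of $2^{\aleph_0}=\aleph_2$.

Suppose that (b) fails. Restricting to a condition, we get a non-trivial forcing $\bQ=\{q_\alpha:\alpha<\kappa\}$ which adds no subset of $\omega_1$. Then $\bQ$ preserves $\kappa$ and adds no function from $\omega_1$ to $\kappa$, so it is $\kappa$-distributive. Restricting again, we may assume either that $\bQ$ is $\kappa$-c.c., or that it has an antichain of size $\kappa$ below every condition.

Using distributivity at limit stages, build a refining sequence $\langle\Lambda_\alpha:\alpha<\kappa\rangle$ of maximal antichains such that $\Lambda_{\alpha+1}$ contains an extension of $q_\alpha$. Arrange that each member of $\Lambda_\alpha$ has at least two extensions in $\Lambda_{\alpha+1}$ in the first case, and exactly $\kappa$ in the second. These antichains are the levels of a tree $T$ which is dense in $\bQ$, and a generic filter gives a chain of size $\kappa$ in $T$.

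In the first case $T$ has no chain of size $\kappa$, since the nodes branching off such a chain would give an antichain of size $\kappa$. So by (1), $T$ is a union of $\aleph_1$ antichains, and $\bQ$ collapses $\kappa$.

In the second case, label the immediate successors of each node bijectively by $\kappa$. Let $\cF$ be the set of sequences of labels leading to nodes of $T$, and let $d_\xi$ and $D$ come from a stage at which (2) treated $\cF$. As $T$ is dense in $\bQ$, the generic sequence of labels agrees with $d_\xi$ unboundedly often. So $\bQ$ adds a chain of order type $\kappa$ to $D$. Since $D$ is a union of $\aleph_1$ antichains, $\bQ$ again collapses $\kappa$. This contradiction proves (b).

Clause (c) follows from (b) and the known fact that an $\aleph_1$-closed forcing of size $2^{\aleph_0}$ which adds a new subset of $\omega_1$ is equivalent to $\Add(\aleph_1,1)$; see \cite[Section 3]{GH1} and \cite[Section 2]{GS}. \qed

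\section{Stronger lower bounds when the continuum is at most $\aleph_2$}

In this section we prove Theorem \ref{T3}. Its hypothesis allows us to use Lemma \ref{avoid} with $\lambda=\aleph_2$, so (a) follows from Lemma \ref{square}. For (b) and (c) we reflect avoiding functions to smaller cardinals. We use the following results of Jensen; see \cite[Sections 5 and 6]{J} and \cite[Chapters IV and VII]{D}.
\begin{enumerate}
\item[(J1)] If $V=L[A]$ with $A\subseteq\omega_2$, and club many $\alpha<\omega_2$ are not cardinals in $L[A\cap\alpha]$, then $\square_{\omega_1}$ holds.\footnote{The usual formulation assumes $|\alpha|^{L[A\cap\alpha]}\le\omega_1$ for all $\alpha<\omega_2$. Our hypothesis gives this on a club. To obtain it everywhere, code into $A$, just after each point of the club, a collapse of the next point, and code a collapse of the first point at the beginning.}
\item[(J2)] In $L$, let $\gamma>\omega_1$ be regular and not weakly compact. Then there are a stationary set $E\subseteq\gamma$ of ordinals of cofinality $\omega$, and clubs $C_\beta\subseteq\beta$ for limit $\beta<\gamma$, such that each $\delta\in\acc(C_\beta)$ satisfies $\delta\notin E$ and $C_\delta=C_\beta\cap\delta$. Moreover, $\diamondsuit(E)$ holds.
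\end{enumerate}

For inner models $M\subseteq M'$, write $M\lhd_\gamma M'$ if both compute $\omega_1$ correctly, $\gamma$ is $\omega_2$ in both, and $M'$ contains a function avoiding the family of all slaloms on $\gamma$ in the sense of $M$. By Lemma \ref{square}, this implies that $\square_{\omega_1}$ fails in $M$.

\begin{lemma}\label{wc}
If $V$ is a proper forcing extension of $L$ and $M\lhd_\gamma M'$, then $\gamma$ is weakly compact in $L$.
\end{lemma}

\begin{proof}
Suppose not, and work in $L$ with the objects from (J2). For $\delta\in E$ let $Z_\delta$ be a countable cofinal subset of $\delta$ closed under the function $\delta^{<\omega}\to\delta$ guessed by $\diamondsuit(E)$. Then $\{Z_\delta:\delta\in E\}$ is stationary in $[\gamma]^{\aleph_0}$.

We build a $\le_\omega$-increasing sequence of tuples $\langle p^\beta:\beta<\gamma\rangle$, with $\gamma$ in the role of $\omega_2$. At successor stages we pad. At a limit $\beta\notin E$ we follow the targets $p^\alpha$ along $C_\beta$. The same rule was used at all points of $\acc(C_\beta)$, so Lemma \ref{follow} applies. At $\delta\in E$, choose an increasing cofinal sequence $\langle\delta_k:k<\omega\rangle$ in $Z_\delta$, and choose $0=m_0<m_1<\cdots$ with $p^{\delta_0}_n\subseteq\cdots\subseteq p^{\delta_k}_n$ for $n\ge m_k$. For $m_k\le n<m_{k+1}$ let $p^\delta_n$ be $(p^{\delta_k}_n)^\frown\langle Z_\delta\rangle$, padded. This too is an upper bound.

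Let $h\in M'$ be the avoiding function. By properness, for unboundedly many $\delta\in E$ the set $Z_\delta$ is closed under all the maps $\alpha\mapsto h(p^\alpha_n)$. For such $\delta$, the ordinal $\delta_k$ is a hit of $p^\delta_n$ whenever $m_k\le n<m_{k+1}$. As $\gamma=\omega_2^{M'}$, some $\beta<\gamma$ lies above $\aleph_1$ such ordinals $\delta$. The hits of the slaloms $p^\beta_n$, $n<\omega$, are cofinal in each of them, so there are uncountably many. This is a contradiction.
\end{proof}

For regular uncountable $\gamma$ and $\xi<\gamma^+$, put $f_\xi(\alpha)=\otp(\pi_\xi[\alpha])$, where $\pi_\xi$ is a surjection from $\gamma$ onto $\xi$, and $f_0=0$. Recall that $\gamma$ is \emph{$\nu$-Mahlo} if, for each $\xi<\nu$, stationarily many $\alpha<\gamma$ are regular and $f_\xi(\alpha)$-Mahlo. It is \emph{greatly Mahlo} if it is $\nu$-Mahlo for all $\nu<\gamma^+$. Below, these notions are computed in $L$.

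\begin{definition}
A \emph{$\nu$-tower on $\gamma$} is a sequence $\langle A_\xi:\xi\le\nu\rangle$ of subsets of $\gamma$ such that:
\begin{enumerate}
\item each $L[A_\xi]$ computes $\omega_1$ correctly, has $\omega_2=\gamma$, and contains $\langle A_\eta:\eta<\xi\rangle$;
\item $L[A_\xi]\lhd_\gamma L[A_{\xi+1}]$ for $\xi<\nu$.
\end{enumerate}
\end{definition}

If $A\subseteq\gamma$ and $\gamma=\omega_2^{L[A]}$, then by condensation all slaloms on $\gamma$ in the sense of $L[A]$ belong to $L_\gamma[A]$. So Lemma \ref{avoid} gives, by recursion, a $\nu$-tower on $\omega_2$ for every $\nu<\omega_3$.

\begin{lemma}\label{tower}
Suppose that $\gamma$ carries a $\nu$-tower and $\xi<\nu<(\gamma^+)^L$. Then every constructible club in $\gamma$ contains an ordinal $\alpha$ which carries an $f_\xi(\alpha)$-tower.
\end{lemma}

\begin{proof}
Work in $L[A_\xi]$. There $\square_{\omega_1}$ fails, so by (J1) stationarily many $\alpha<\gamma$ are cardinals in $L[A_\xi\cap\alpha]$. For a large regular $\theta$, choose $X\prec L_\theta[A_\xi]$ containing the given club, $\pi_\xi$ and $\langle A_\eta:\eta\le\xi\rangle$, such that $\alpha=X\cap\gamma>\omega_1$ is one of these ordinals. Then $\alpha$ is in the club, and $\otp(X\cap\xi)=f_\xi(\alpha)$.

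The collapse of $X$ sends $A_\eta$ to $A_\eta\cap\alpha$ for $\eta\in X\cap(\xi+1)$. We check that the collapsed sequence is a tower on $\alpha$. By elementarity, $L[A_\eta\cap\alpha]$ contains the preceding part of the sequence, computes $\omega_1$ correctly, and has no cardinal strictly between $\omega_1$ and $\alpha$. It is contained in $L[A_\xi\cap\alpha]$, so its $\omega_2$ is $\alpha$. For $\eta\in X\cap\xi$, take a witness $h\in X$ to $L[A_\eta]\lhd_\gamma L[A_{\eta+1}]$. Its collapse belongs to $L[A_{\eta+1}\cap\alpha]$ and avoids the slaloms in $L_\alpha[A_\eta\cap\alpha]$. These are all the slaloms on $\alpha$ in the sense of $L[A_\eta\cap\alpha]$.
\end{proof}

An ordinal carrying a tower is regular in $L$. So Lemma \ref{tower} shows, by induction on $\gamma$, that if $\gamma$ carries a $\nu$-tower with $\nu<(\gamma^+)^L$, then $\gamma$ is $\nu$-Mahlo in $L$. Taking $\gamma=\omega_2$ gives (b).

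For (c), Lemma \ref{wc} shows that every ordinal carrying a $1$-tower is weakly compact in $L$. This applies to $\omega_2$. By Lemma \ref{tower} with $\xi=1$ and $\nu=2$, it also applies to some member of every constructible club in $\omega_2$. This completes the proof of Theorem \ref{T3}. \qed

\end{document}
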